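\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\HP}{\mathbb HP}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\sech}{sech}
\newtheorem{mainthm}{\sc Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Linear curvature bounds for twisted $\hat A$ genera}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Bettiol and Goodman showed that the $\hat A$ genus of a closed spin $n$-manifold, twisted by a parallel bundle of $p$-tensors, vanishes under an inequality on the eigenvalues of the curvature operator. We obtain the same conclusion from an inequality that is linear in $p$ and is implied by theirs for every $p\geq2$. Under an upper Ricci bound, it suffices that the curvature operator be $r$-nonnegative with $r$ of order $n^2/p$. Both criteria imply a surgery-stable condition for which, if $n\geq8p$, these twisted genera are the only obstructions in rational spin cobordism.
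\end{abstract}
\maketitle

\section{Introduction}
The theorem of Lichnerowicz states that $\hat A(M)=0$ if $M$ is a closed spin manifold with $\scal>0$. By Gromov and Lawson~\cite{GL}, there is no other obstruction in rational spin cobordism. Bettiol and Goodman~\cite[Thm.~A]{BG} extended the first statement to the twisted genera
\[\hat A(M,E_\C)=\langle\hat A(TM)\operatorname{ch}(E_\C),[M]\rangle\]
of parallel subbundles $E\subseteq TM^{\otimes p}$, under a curvature condition $C_p(R)>0$. They proved a converse for $p=1$. Here we weaken the curvature condition and prove a converse for every $p$.

\subsection{Curvature conditions $B_p(R)>0$}
Let $\nu_1\leq\dots\leq\nu_{\binom n2}$ be the eigenvalues of the curvature operator $R$, and put
\[\Sigma(r,R)=\nu_1+\dots+\nu_{\lfloor r\rfloor}+(r-\lfloor r\rfloor)\nu_{\lfloor r\rfloor+1}.\]
For $p\geq2$, the quantity used in \cite{BG} is
\[C_p(R)=\min\Big\{\big(\tfrac n8+p^2+p\big)\Sigma(r_p,R),\ \tfrac{n(n-1)}{8r_p}\Sigma(r_p,R)\Big\}+\tfrac{\scal}8+p^2\,\Sigma(r_p',-R),\]
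where $r_p=\frac{n^2+(8p-1)n+8p(p-1)}{n+8p(p+1)}\leq n-1$ and $r_p'=\frac{n+p-2}p$. Denoting by $\mu_-$ the smallest eigenvalue of $\Ric$, we define for $p\geq1$
\[B_p(R)=\tfrac{\scal}4+p\,\mu_-+2p\min\big\{\Sigma(\tfrac n2-1,-R),\ -\tfrac{\scal}n\big\}.\]
Since $\mu_-\geq\Sigma(n-1,R)$, positivity of $B_p(R)$ also follows from an inequality on the $\nu_i$ alone. In it, each eigenvalue has a coefficient of size $O(p)$, whereas the coefficients in $C_p(R)$ reach order $n+p^2$.

\subsection{Twisted $\hat A$ genera}
Throughout the Introduction, $M$ is a closed Riemannian spin manifold of dimension $n=4k$, $k\geq2$, and $p\geq1$ is an integer.

\begin{mainthm}\label{A}
If $B_p(R)>0$, then $\hat A(M,E_\C)=0$ for all parallel subbundles $E\subseteq TM^{\otimes q}$, $q\leq p$. Moreover, for $p\geq2$, every algebraic curvature operator with $C_p(R)>0$ has $B_p(R)>0$.
\end{mainthm}

To see the gain, let $\Pi_{12}$ be the orthogonal projection onto $e_1\wedge e_2$, and consider $R=\Id+t\,\Pi_{12}$. For fixed $p\geq2$ and $n\to\infty$, the admissible ranges are asymptotically
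\[-2n<t<\tfrac{n^2}{4p^2-1}\ \text{ for }C_p(R)>0,\qquad -\tfrac{n^2}{4p+2}<t<\tfrac{n^2}{8p-2}\ \text{ for }B_p(R)>0.\]

The condition $C_1(R)>0$ of \cite{BG} has a different form, involving the largest eigenvalue of $\Ric$. It holds if $\Sigma(r_1,R)>0$ and $\Ric\preceq\frac{\scal}8$, where $r_1<n$. Our second result is a criterion of this type for all $p$, in which the number of eigenvalues is \emph{quadratic} in $n$.

\begin{mainthm}\label{B}
Suppose that $\scal>0$.
\begin{enumerate}[\rm (i)]
\item We have $\hat A(M,E_\C)=0$ for all parallel $E\subseteq TM^{\otimes q}$, $q\leq p$, if
\[\Sigma\Big(\frac{n^2}{400\,p},R\Big)\geq0\quad\text{and}\quad\Ric\preceq\frac{\scal}{10^5\,p\log(2p)}.\]
\item For each $c>8$ there is $\delta>0$, independent of $n$, such that the same conclusion holds for $p=1$ if $\Sigma(\delta n^2,R)\geq0$ and $\Ric\preceq\frac{\scal}c$.
\end{enumerate}
\end{mainthm}

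The manifold $(\HP^2)^p$ has $R\succeq0$, $\Ric=\frac{\scal}{8p}$, and $\hat A(M,TM_\C^{\otimes p})\neq0$. So (ii) fails for $c=8$, and the Ricci bound in (i) is optimal up to a factor of order $\log(2p)$. We do not know whether the logarithm is needed. Note that $\Ric\succ0$ cannot replace these hypotheses, since Ricci-positive spin manifolds span the kernel of $\hat A$ in rational spin cobordism~\cite{HH}.

\subsection{Rational cobordism class}
The square of the Dirac operator twisted by $TM$ has the form $\nabla^*\nabla+\frac{\scal}4-A(R)$, see \eqref{eq:A}. Let $\Lambda(R)$ be the largest eigenvalue of $A(R)$, and consider the pointwise condition
\begin{equation}\label{star}
\scal>4p\,\Lambda(R).\tag{$*_p$}
\end{equation}
It is immediate that \eqref{star} implies the vanishing above (Lemma~\ref{bochner}). We prove Theorems~\ref{A} and \ref{B} by showing that their hypotheses imply \eqref{star}. The condition $C_1(R)>0$, which those theorems complement but do not contain, implies $(*_1)$ by the proof of \cite[Thm.~4.5]{BG}.

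The next result shows that, for $n\geq 8p$, no curvature condition with the same conclusion can apply to more rational cobordism classes than \eqref{star}. We write $\mathbb S_\lambda$ for the Schur functor of a partition $\lambda$, so that $\mathbb S_\lambda TM\subseteq TM^{\otimes|\lambda|}$ is parallel for every metric.

\begin{mainthm}\label{C}
Condition \eqref{star} is preserved by surgeries of codimension at least $4p+2$. Furthermore, the following hold in each dimension $n=4k\geq8p$:
\begin{enumerate}[\rm (i)]
\item Some nonzero multiple of $[M]\in\Omega_n^{\sf Spin}$ contains a connected manifold satisfying \eqref{star} if and only if $\hat A(M,\mathbb S_\lambda TM_\C)=0$ for all $|\lambda|\leq p$.
\item There is a closed spin manifold with $\scal>0$, $\scal\geq4p\,\Lambda(R)$, and $\hat A(M,TM_\C^{\otimes p})\neq0$. Thus the constant $4p$ cannot be lowered.
\end{enumerate}
\end{mainthm}

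For comparison, surgery stability in \cite{BG} is obtained in codimension $d\geq10$ if $p=1$, and for $(d-1)(d-2)>8p(n+p-2)$ if $p\geq2$. The range $n\geq8p$ is exactly the one in which the genera in (i) are linearly independent (Remark~\ref{indep}). We leave open whether (i) extends to $4p<n<8p$. The vanishing theorems for the Witten and elliptic genera in \cite[Thm.~C]{BG} use $C_p(R)>0$ only through the vanishing of twisted genera of degree at most $p$, so they too hold under \eqref{star}.

\subsection{Key ideas and organization}
The estimates in \cite{BG} apply the method of Petersen and Wink~\cite{PW} to the irreducible summands of the twisted spinor bundle. We instead estimate one tensor factor at a time, which gives the linear dependence on $p$. In Section~\ref{sec:bianchi}, the Bianchi identity is used to rewrite $A(R)$ so that each eigenvalue of $R$ enters with bounded weight, proving Theorem~\ref{A}. This is in the spirit of Wink's Thorpe trick for differential forms~\cite{Wink}.

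Theorem~\ref{B} is proved in Section~\ref{sec:ricci}. It rests on an analogue, for Clifford generators and the operator norm, of the noncommutative Khintchine inequality~\cite{LPP}. Our proof is entropic. It uses Kosaki's variational formula~\cite{Kosaki} and the resolvent approach to the loss of relative entropy, due to Petz and refined in \cite{CV}. Related bounds for fermionic two-point correlations appear in \cite{KZE,MECLP}.

Sections~\ref{sec:cob} and \ref{sec:ex} prove Theorem~\ref{C}. As in \cite{GL,BG}, we realize cobordism classes by bundles with small fibers and take connected sums. Projectivizations of bundles of even rank are familiar from the work of Ochanine~\cite{Och}. The new point is to find enough of them with a prescribed fiber. A converse of a different kind, for a single twisting bundle whose connection is free to vary, is due to Bechtluft-Sachs~\cite{BS}.

\section{Preliminaries}

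\subsection{Curvature operators}
For a self-adjoint operator $P$ on $\wedge^2\R^n$, not necessarily satisfying the Bianchi identity, set
\[P_{ijkl}=\langle P(e_i\wedge e_j),e_k\wedge e_l\rangle,\qquad\Ric(P)_{kl}=\textstyle\sum_iP_{ikil}.\]
Then $\tr\Ric(P)=2\tr P$. We view $X\in\wedge^2\R^n$ as a skew-symmetric matrix, with $|X|^2=\frac12\sum X_{ik}^2$. Since $\Ric(X\otimes X)=X^TX\preceq|X|^2$, we have $0\preceq\Ric(P)\preceq\tr P$ if $P\succeq0$.

For a subspace $U\subseteq\R^n$, let $P_U$ be the compression of $P$ to $\wedge^2U$, extended by zero. Compression preserves the Bianchi identity. If $P\succeq0$, then $\Ric(P_U)\preceq\Ric(P)$ as quadratic forms on $U$. The letter $R$ is reserved for operators satisfying the Bianchi identity. We write $R=R_+-R_-$ for the decomposition into positive and negative parts, and set $|R|=R_++R_-$ and $\tau=\tr R_-$.

\subsection{Weitzenb\"ock formulae}
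Let $S=S^+\oplus S^-$ be a finite-dimensional graded Hermitian space with odd self-adjoint operators $\gamma_1,\dots,\gamma_n$ such that $\gamma_i\gamma_j+\gamma_j\gamma_i=2\delta_{ij}$. The main example is the spinor module for even $n$, on which $e_i$ acts as $\sqrt{-1}\gamma_i$. For $\psi=(\psi_1,\dots,\psi_n)\in S\otimes\C^n$, define
\begin{equation}\label{eq:A}
(A(R)\psi)_k=\tfrac12\textstyle\sum_{i,j,l}R_{ijkl}\,\gamma_i\gamma_j\psi_l.
\end{equation}
This operator is self-adjoint and traceless. Its largest eigenvalue $\Lambda(R)\geq0$ does not depend on $S$, because irreducible ungraded Clifford modules differ at most by $\gamma_i\mapsto-\gamma_i$. The function $\Lambda$ is convex, positively homogeneous, and $\mathsf O(n)$-invariant. On a Riemannian product $A$ is block diagonal, so
\begin{equation}\label{eq:product}
\Lambda(R_{M\times M'})=\max\{\Lambda(R_M),\Lambda(R_{M'})\}.
\end{equation}
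Let $\{X_a\}$ be an orthonormal eigenbasis of $R$, and let $s_a$ and $x_a$ be the self-adjoint operators by which $\sqrt{-1}X_a$ acts on $S$ and on $\C^n$. By \cite[Lemma~4.3]{BG},
\begin{equation}\label{eq:square}
A(R)=-2\textstyle\sum_a\nu_a\,s_a\otimes x_a=\frac{\scal}8+\Ric-\sum_a\nu_a(s_a\otimes1+1\otimes x_a)^2.
\end{equation}

\begin{lemma}\label{bochner}
If a closed spin manifold $M^{4k}$ satisfies \eqref{star}, then $\hat A(M,E_\C)=0$ for all parallel $E\subseteq TM^{\otimes q}$, $q\leq p$.
\end{lemma}
\begin{proof}
Curvature acts on tensors as a derivation. So the twisted Lichnerowicz formula \cite[Thm.~II.8.17]{LM} on $S\otimes TM_\C^{\otimes q}$ reads $D^2=\nabla^*\nabla+\frac{\scal}4-\sum_{j=1}^qA_j$, where $A_j$ is $A(R)$ acting on $S$ and the $j$th factor. The curvature term is at least $\frac{\scal}4-q\Lambda(R)>0$, hence $\ker D=0$. Restrict to $S\otimes E_\C$ and apply the index theorem.
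\end{proof}

\subsection{Cobordism and surgery}
By the work of Thom, see \cite[\S2.1]{BG}, the dimension of $\Omega_{4k}:=\Omega_{4k}^{\sf Spin}\otimes\Q$ is the number of partitions of $k$. We also use:

\begin{theorem}[Hoelzel~\cite{Hoelzel}]\label{hoelzel}
If an open convex $\mathsf O(n)$-invariant cone of algebraic curvature operators contains the curvature operator of $S^{d-1}\times\R^{n-d+1}$, where $3\leq d\leq n$, then the corresponding curvature condition is stable under surgeries of codimension~$d$.
\end{theorem}

\section{Twisted spinors and the Bianchi identity}\label{sec:bianchi}

\subsection{Rewriting the curvature term}
For any self-adjoint $P$ on $\wedge^2\R^n$, let
\[(T(P)\psi)_k=\textstyle\sum_{i,j,l}P_{ikjl}\,\gamma_i\gamma_j\psi_l.\]

\begin{lemma}\label{T}
We have $A(R)=T(R)-\Ric$. If $P\succeq0$, then $0\preceq T(P)\preceq2\tr P$.
\end{lemma}
\begin{proof}
The terms of $T(R)$ with $i=j$ give $\Ric$. The others give $A(R)$, since $R_{ikjl}-R_{jkil}=R_{ijkl}$ by the Bianchi identity. For the second claim, it suffices to take $P=X\otimes X$. As $\|\sum_iv_i\gamma_i\|=|v|$ for $v\in\R^n$,
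\begin{equation}\label{eq:CS}
\langle T(P)\psi,\psi\rangle=\Big|\sum_{i,k}X_{ik}\gamma_i\psi_k\Big|^2\leq\sum_{i,k}X_{ik}^2\,|\psi|^2.\qedhere
\end{equation}
\end{proof}

\begin{proposition}\label{spectral}
If $n\geq4$, then $\frac{\scal}4-p\Lambda(R)\geq B_p(R)$.
\end{proposition}
\begin{proof}
Let $|\psi|=1$. Use the standard orthogonal splitting $\psi=\psi'+\psi''$, where $\psi'_k=\gamma_k\phi$ for some $\phi\in S$, and $\sum_k\gamma_k\psi_k''=0$. The Bianchi identity gives $\frac12\sum_{i,j,l} R_{ijkl}\gamma_i\gamma_j\gamma_l=\sum_l\Ric_{kl}\gamma_l$. Thus $A(R)\psi'=\Ric\psi'$. Also $\langle\Ric\psi',\psi'\rangle=\frac{\scal}n|\psi'|^2$. Applying Lemma~\ref{T} to $\psi''$ and completing the square,
\[\langle A(R)\psi,\psi\rangle=\langle T(R)\psi'',\psi''\rangle+\tfrac{2\scal}n|\psi'|^2-\langle\Ric(\psi''-\psi'),\psi''-\psi'\rangle.\]
The last term, with its sign, is at most $-\mu_-$. The first equals $\sum_a\nu_at_a$, where $t_a=\langle T(X_a\otimes X_a)\psi'',\psi''\rangle$ lies in $[0,2|\psi''|^2]$. Since $(T(\Id)\psi)_k=(n-2)\psi_k+\gamma_k\sum_l\gamma_l\psi_l$, we have $\sum_at_a=(n-2)|\psi''|^2$. Therefore $\sum_a\nu_at_a\leq-2\Sigma(\frac n2-1,-R)|\psi''|^2$, and
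\[\Lambda(R)\leq2\max\big\{-\Sigma(\tfrac n2-1,-R),\tfrac{\scal}n\big\}-\mu_-.\qedhere\]
\end{proof}

\subsection{Comparison with $C_p(R)$}
Theorem~\ref{A} follows from Lemma~\ref{bochner}, Proposition~\ref{spectral}, and the next statement.

\begin{proposition}
If $n\geq8$, $p\geq2$, and $C_p(R)>0$, then $B_p(R)>0$.
\end{proposition}
\begin{proof}
Set $N=\binom n2$, $\bar\nu=\frac{\scal}{2N}$, $m=\frac{\Sigma(n-1,R)}{n-1}$, and $h(r)=-\frac{\Sigma(r,-R)}r$. Then $h$ is nonincreasing, $m\leq\bar\nu\leq h(r)$, and $\mu_-\geq(n-1)m$. Note that $(\frac n8+p^2+p)r_p=\frac N4+p(n+p-1)$ and $\Sigma(r_p,R)/r_p\leq m$. Hence, for all $0\leq\theta\leq p(n+p-1)$,
\begin{equation}\label{eq:Cp}
0<C_p(R)\leq\big(\tfrac N4+\theta\big)m+\tfrac N4\bar\nu-p(n+p-2)\,h(r_p').
\end{equation}
Taking the largest $\theta$ shows that $\bar\nu>0$, and we normalize $\bar\nu=1$. It suffices to prove
\begin{align}
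\tfrac N2+p(n-1)m&>p(n-2)\,h(\tfrac n2-1),\label{eq:I}\\
\tfrac N2+p(n-1)m&>2p(n-1).\label{eq:II}
\end{align}

Inequality \eqref{eq:I} follows from \eqref{eq:Cp} with $\theta=p(n-1)$, provided that
\[(n+p-2)\,h(r_p')\geq(n-2)\,h(\tfrac n2-1).\]
For $p\geq3$ this holds because $r_p'\leq\frac n2-1$. For $p=2$ we have $r_2'=\frac n2$, so it holds unless the $\frac n2$-th largest eigenvalue is negative. In that case $\frac n2h(\frac n2)\geq N$, contradicting \eqref{eq:Cp} with $\theta=0$.

Now set $\delta=1-m\geq0$, $a=\frac{8p}n$, and $b=a\big(1+\frac{p-1}{n-1}\big)$. Then \eqref{eq:II} reads $a\delta<2-a$, while \eqref{eq:Cp} with $\theta=0$ gives $b\,h(r_p')<2-\delta$. Since $h(r_p')\geq h(N-n+1)=1+\frac{2\delta}{n-2}$, we obtain $\delta(1+\frac{2a}n)<2-b$. In particular $a<2$, and it remains to show that
\[\Delta:=(2-a)\big(1+\tfrac{2a}n\big)-a(2-b)\geq0.\]
This is clear if $a\leq1$. If $1\leq a<2$, then $a(p-3)+4\geq p$ for all $p\geq2$, so
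\[\Delta\geq(2-a)(1-a)+\tfrac{a^2}{8p}\big(a(p-3)+4\big)\geq(2-a)(1-a)+\tfrac{a^2}8=\tfrac{(3a-4)^2}8.\qedhere\]
\end{proof}

\section{Upper Ricci bounds}\label{sec:ricci}

\subsection{An entropy inequality}
A \emph{state} on $S\otimes\C^K$ is an operator $\omega\succeq0$ of trace one, and we write $\omega(Y)=\tr(\omega Y)$. Its partial traces are called marginals. Let $\epsilon$ be the grading operator of $S$. We call $\omega$ \emph{admissible} if its marginal $\omega_S$ on $S$ commutes with $\epsilon$.

\begin{lemma}\label{entropy}
If $\omega$ is admissible and $X_1,\dots,X_n$ are Hermitian $K\times K$ matrices, then
\[\omega\big(\textstyle\sum_i\gamma_i\otimes X_i\big)^2\leq10\log K\cdot\omega\big(1\otimes\sum_iX_i^2\big).\]
\end{lemma}
\begin{proof}
Let $\Gamma$ be the best constant in place of $10\log K$, for the given $S$ and $K$. Then $\Gamma\leq n$ by Cauchy--Schwarz, and we may assume $\Gamma>0$. Put $H=\sum\gamma_i\otimes X_i$. By continuity, it suffices to consider admissible $\omega_0\succ0$ with $g_0=\omega_0(H)>0$. Set $\sigma^2=\omega_0(1\otimes\sum X_i^2)$ and $h=\sqrt\Gamma\sigma$. Every admissible state $\omega'$ with the same marginal on $\C^K$ as $\omega_0$ satisfies
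\begin{equation}\label{eq:h}
|\omega'(H)|\leq h.
\end{equation}

\emph{Step 1: a heat flow.} The operators $c_i=\sqrt{-1}\gamma_i\epsilon$ are odd self-adjoint involutions. Conjugation by $c_i$ changes the sign of $\gamma_i$ and fixes $\gamma_j$ for $j\neq i$. Let $\omega=\omega_s$, $s\geq 0$, solve $\dot\omega=\frac12\sum_i(c_i\omega c_i-\omega)$ with initial value $\omega_0$. It is a convex combination of conjugates of $\omega_0$ by products of the $c_i$. So it is positive definite and admissible, and its marginal on $\C^K$ is constant. Moreover $g:=\omega(H)=e^{-s}g_0$, and $\omega_S$ solves the same equation on $S$.

Let $\mathsf S(\omega)=-\tr\omega\log\omega$. In an eigenbasis of $\omega$, with eigenvalues $p_\alpha$,
\[\frac d{ds}\mathsf S(\omega)=\frac12\sum_{i,\alpha,\beta}|(c_i)_{\alpha\beta}|^2p_\beta\log\frac{p_\beta}{p_\alpha}=\frac12\int_0^\infty\Big(F_\omega(t)-\frac n{1+t}\Big)dt,\]
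where
\begin{equation}\label{eq:F}
\begin{aligned}
F_\omega(t)&=\sum_{i,\alpha,\beta}\frac{|(c_i)_{\alpha\beta}|^2p_\beta^2}{p_\alpha+tp_\beta}\\
&=\max_{Y_1,\dots,Y_n}\sum_i\big(2\operatorname{Re}\omega(Y_i^*c_i)-t\,\omega(Y_i^*Y_i)-\omega(Y_iY_i^*)\big).
\end{aligned}
\end{equation}
The second equality follows by completing the square in each entry, and the maximum is attained at
\begin{equation}\label{eq:Y}
(Y_i)_{\alpha\beta}=\frac{p_\beta}{p_\alpha+tp_\beta}(c_i)_{\alpha\beta}.
\end{equation}
The same formulae hold for $\omega_S$. Subadditivity and the triangle inequality for entropy~\cite{AL} give $|\mathsf S(\omega)-\mathsf S(\omega_S)|\leq\log K$. Also $F_\omega\geq F_{\omega_S}$ by \eqref{eq:F}. Therefore
\begin{equation}\label{eq:budget}
\int_0^\infty\!\!\int_0^\infty\big(F_\omega(t)-F_{\omega_S}(t)\big)\,dt\,ds\leq4\log K.
\end{equation}

\emph{Step 2: a test operator.} Fix $s$ and $t$. From now on, $p_\alpha$ and matrix entries refer to an eigenbasis of $\omega_S$ contained in $S^+\cup S^-$, and $Y_i$ are the maximizers \eqref{eq:Y} for $\omega_S$. These are odd, so they anticommute with $Z_i=-\sqrt{-1}\,\epsilon\otimes X_i$. Note that $\sum Z_i^*c_i=H$. Inserting $Y_i+\eta Z_i$, $\eta\in\R$, in \eqref{eq:F} gives
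\begin{equation}\label{eq:gain}
F_\omega(t)-F_{\omega_S}(t)\geq\max_\eta\big(2\eta f-\eta^2(1+t)\sigma^2\big)=\frac{f^2}{(1+t)\sigma^2},
\end{equation}
where $f=\sum_i\operatorname{Re}\omega\big(Z_i^*(c_i+(1-t)Y_i)\big)$. As $Z_i$ is skew-adjoint and anticommutes with odd operators on $S$, we have $f=\sum_i\omega(Z_i^*U_i)$, where $U_i$ is the self-adjoint part of $c_i+(1-t)Y_i$. Writing $t=e^u$, $y=\sinh\frac u2$, and $p_\alpha/p_\beta=e^x$, we compute
\begin{align*}
(U_i)_{\alpha\beta}&=\frac{(1+t)(p_\alpha+p_\beta)^2}{2(p_\alpha+tp_\beta)(p_\beta+tp_\alpha)}(c_i)_{\alpha\beta}\\
&=\frac{1+t}{2t}\Big(1-y^2\sech\frac{x-u}2\sech\frac{x+u}2\Big)(c_i)_{\alpha\beta}.
\end{align*}
The function $\sech$ is the Fourier transform of a probability measure. So the product of the two $\sech$ factors equals $\int e^{\sqrt{-1}\xi x}d\mathsf m(\xi)$ for a complex measure $\mathsf m$ of total variation at most $1$. With $V_\xi=\omega_S^{\sqrt{-1}\xi}$, this means that
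\[U_i=\frac{1+t}{2t}\Big(c_i-y^2\int V_\xi c_iV_\xi^*\,d\mathsf m(\xi)\Big).\]
The unitary $V_\xi$ commutes with $Z_i$, and \eqref{eq:h} applies to $\omega'=V_\xi^*\omega V_\xi$. Hence $f\geq\frac{1+t}{2t}(g-hy^2)$.

\emph{Step 3: integration.} By \eqref{eq:gain} and symmetrization in $u$,
\begin{align*}
\sigma^2\int_0^\infty(F_\omega-F_{\omega_S})\,dt&\geq\int_\R\frac{\cosh^2(u/2)}2(g-hy^2)_+^2\,du\\
&\geq\int_\R(g-hy^2)_+^2\,dy=\frac{16}{15}\,\frac{g^{5/2}}{h^{1/2}}.
\end{align*}
Integrating in $s$ and using \eqref{eq:budget}, we get $\frac{32}{75}(g_0/\sigma)^{5/2}\Gamma^{-1/4}\leq4\log K$. The supremum of $g_0/\sigma$ is $\sqrt\Gamma$, so $\Gamma\leq\frac{75}8\log K$.
\end{proof}

Let $\phi_1,\dots,\phi_K\in S^+\cup S^-$ be orthonormal, and set $e_{uv}=\sum_i|\langle\phi_u,\gamma_i\phi_v\rangle|^2$. Apply the lemma to the projection onto $K^{-1/2}(\phi_1,\dots,\phi_K)\in S\otimes\C^K$, taking for $X_i$ the complex conjugate of the matrix of $\gamma_i$ with respect to the $\phi_u$. Both expectations equal $\frac1K\sum_{u,v}e_{uv}$. Hence
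\begin{equation}\label{eq:edge}
\textstyle\sum_{u<v}e_{uv}\leq5K\log K,
\end{equation}
an analogue of the edge-isoperimetric inequality on the discrete cube.

\subsection{A Khintchine inequality}
Write $P\succeq0$ as $\sum_aX^a\otimes X^a$ with mutually orthogonal $X^a\in\wedge^2\R^n$, and let $X_i$ now be the rectangular matrix $(X_i)_{ak}=X^a_{ik}$. Then
\begin{equation}\label{eq:H}
T(P)=H^*H,\qquad H=\textstyle\sum_i\gamma_i\otimes X_i.
\end{equation}
Moreover, $\sum_iX_i^*X_i=\Ric(P)$ and $\sum_iX_iX_i^*=\operatorname{diag}(2|X^a|^2)$.

\begin{proposition}\label{khintchine}
Suppose $0\preceq2P\preceq\sigma^2$, $\Ric(P)\preceq\sigma^2$, and $2\tr P\leq L\sigma^2$, where $L\geq1$. Then $T(P)\preceq80\,\sigma^2\log(2eL)$.
\end{proposition}
\begin{proof}
As $H$ is odd, $\|H\|=|\langle\chi,H\psi\rangle|$ for unit vectors $\psi,\chi$ of opposite parity. Take the Schmidt (singular value) decompositions of $\psi$ and $\chi$, and merge their terms $\sqrt{w_u}\,\phi_u\otimes f_u$ into a single list with $w_1\geq w_2\geq\cdots$. Then $\sum w_u=2$, so $w_u\leq2/u$, and the $\phi_u\in S^+\cup S^-$ are orthonormal.

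If $u$ comes from $\psi$ and $v$ from $\chi$, put $m_{uv}=m_{vu}=\sum_i|\langle f_v,X_if_u\rangle|^2$. Put $m_{uv}=0$ for all other pairs. By hypothesis, $\sum_vm_{uv}\leq\sigma^2$ and $\sum_{u<v}m_{uv}\leq L\sigma^2$. With $\theta_u=\max\{1,u/L\}$,
\begin{equation}\label{eq:two}
\|H\|^2\leq\Big(\sum_{u<v}\sqrt{w_uw_vm_{uv}e_{uv}}\Big)^2\leq\Big(\sum_{u<v}m_{uv}w_u\theta_u\Big)\Big(\sum_{u<v}\frac{e_{uv}w_v}{\theta_u}\Big).
\end{equation}
The first factor is at most $4\sigma^2$, since $w_u\theta_u\leq w_u+2/L$.

For positive integers $I,J$, we claim that
\[\textstyle\sum_{u\leq I,\ u<v\leq J}e_{uv}\leq10J\log(2I).\]
If $J\leq I$, this follows from \eqref{eq:edge}. Otherwise, split $\{I+1,\dots,J\}$ into at most $J/I$ blocks of size at most $I$, and apply \eqref{eq:edge} to the union of each block with $\{1,\dots,I\}$. This proves the claim. Multiplying it by $w_J-w_{J+1}$ and summing over $J$ gives $\sum_{u\leq I,\,u<v}e_{uv}w_v\leq20\log(2I)$. Finally, $1/\theta_u$ is the measure of $\{s\in(0,1):u\leq L/s\}$. So the second factor in \eqref{eq:two} is at most $20\int_0^1\log(2L/s)\,ds=20\log(2eL)$.
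\end{proof}

\subsection{On the proof of Theorem~\ref{B}}
The Bianchi identity allows us to dispense with the bound on the operator norm of $P$.

\begin{proposition}\label{ricci}
If $\Ric\preceq\mu$ with $\mu>0$, and $L=\max\big\{1,\frac{\tr R_+}{2\mu}\big\}$, then
\[\Lambda(R)\leq640\,\mu\log(2eL)+37\,\tau.\]
\end{proposition}
\begin{proof}
Let $W$ be the sum of the eigenspaces of $\Ric(|R|)=\Ric+2\Ric(R_-)$ with eigenvalue greater than $2\mu$, and let $t$ be the trace of $\Ric(|R|)$ on $W$. Then $t\leq\mu\dim W+4\tau\leq\frac t2+4\tau$, so $t\leq8\tau$. Let $U=W^\perp$ and $P=(R_+)_U$, and let $P^\perp$ be the compression of $R_+$ to $(\wedge^2U)^\perp$. Then
\[R_+\preceq2P+2P^\perp,\qquad\tr P^\perp\leq t\leq8\tau,\qquad\Ric(|R|_U)\preceq2\mu.\]

For $Y\in\wedge^2\R^n$, the Bianchi identity gives $\langle R_UY,Y\rangle=\frac12\sum(R_U)_{ikjl}Y_{ij}Y_{kl}$. For skew-symmetric $X$, Cauchy--Schwarz gives
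\[\big|\textstyle\sum X_{ik}X_{jl}Y_{ij}Y_{kl}\big|=\big|\sum_{i,l}(XY)_{il}(YX)_{il}\big|\leq\tr(Y^TX^TXY).\]
Writing $(R_\pm)_U$ as sums of terms $X\otimes X$, we conclude that
\[\langle R_UY,Y\rangle\leq\tfrac12\tr\big(Y^T\Ric(|R|_U)Y\big)\leq2\mu|Y|^2.\]
Thus $P\preceq2\mu+(R_-)_U$, and the spectral truncation $P'=\min\{P,2\mu\}$ satisfies $\tr(P-P')\leq\tau$. Apply Proposition~\ref{khintchine} to $P'$ with $\sigma^2=4\mu$, and Lemma~\ref{T} to $P-P'$ and $P^\perp$. This gives
\[T(R)\preceq T(R_+)\preceq640\,\mu\log(2eL)+4\tau+32\tau.\]
Since $\Ric\succeq-\tau$, the result follows from Lemma~\ref{T}.
\end{proof}

\begin{proposition}\label{eight}
For each $\varepsilon>0$ there is $\delta>0$, independent of $n$, such that $\scal>0$ and $\tau\leq\delta\scal$ imply $\Lambda(R)\leq\mu+(\frac18+\varepsilon)\scal$, where $\mu$ is the largest eigenvalue of $\Ric$.
\end{proposition}
\begin{proof}
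Consider any sequence of curvature operators $R$ with $\scal=1$ and $\tau\to0$. We must show that $\Lambda(R)\leq\mu+\frac18+\varepsilon$ along a subsequence. Adding flat factors, we may assume $n\to\infty$. Put $P=R_+$, so eventually $\tr P\leq1$. Choose a basis in which $\Ric(P)$ is diagonal, with entries $w_1\geq w_2\geq\cdots$, and pass to a subsequence along which each $w_i$ converges.

Given $0<\eta<1$, fix $d$ with $\sum_{i>d}\lim w_i<\eta$. Let $d'\to\infty$ so slowly that $\sum_{d<i\leq d'}w_i<2\eta$. Let $W$, $V$, $U$ denote the index sets $\{i\leq d\}$, $\{d<i\leq d'\}$, $\{i>d'\}$, and also the subspaces they span. On $U$ we have $\Ric(P)\preceq2/d'$. So, in the notation of \eqref{eq:H}, $\|X_i|_U\|=o(1)$ uniformly in $i$.

Split $H$ into nine blocks $(H_{IJ}\psi)_a=\sum_{i\in I,k\in J}X^a_{ik}\gamma_i\psi_k$. As in \eqref{eq:CS}, $\|H_{IJ}\|^2\leq\sum_{i\in I,k\in J}P_{ikik}$. This is at most $2$, and at most $2\eta$ if $I$ or $J$ is $V$. Next, $\|H_{WU}\|\leq\sum_{i\in W}\|X_i|_U\|=o(1)$. Furthermore,
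\[\|H_{UU}\|^2=\|T(P_U)\|\leq\Lambda(R_U)+2/d'+2\tau=o(1),\]
by Proposition~\ref{ricci} applied to $R_U$ with Ricci bound $2/d'$. Finally, $H_{WW}^*H_{UW}=o(1)$, since for $i,k,l\in W$ the vector $(P_{ikjl})_{j\in U}$ has length at most $\|X_l|_U\|$. Altogether,
\[T(P)=T(P_W)+Q+O(\sqrt\eta)+o(1),\qquad Q=H_{UW}^*H_{UW},\]
where the implied constant is absolute.

The operator $0\preceq Q\preceq2$ is a $d\times d$ matrix with entries $Q_{kl}=\sum_{i,j\in U}P^{kl}_{ij}\gamma_i\gamma_j$, where $P^{kl}=(X_k|_U)^T(X_l|_U)$ has operator norm $o(1)$ and trace norm at most $2$. The norm of a quadratic expression in the $\gamma_i$ with real coefficients is at most the trace norm of its coefficient matrix. The commutator of two such expressions is again quadratic, with coefficient matrix a fixed multiple of the commutator of the skew-symmetric parts. Hence the $Q_{kl}$ commute up to $o(1)$.

Let a prime denote transposition of $d\times d$ matrices with operator entries. Then $Q'$ is self-adjoint, and $(Q^m)'=(Q')^m+o(1)$ for each fixed $m$. Approximating the identity function on $[0,2]$ uniformly by squares of real polynomials, we get $Q'\succeq-o(1)$. But $Q+Q'=2\rho$, where $\rho_{kl}=\tr P^{kl}$. So $Q\preceq2\rho+o(1)$.

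Now $\Ric(P_W)+\rho\preceq\Ric(P)\preceq\mu+\tau$. Use Lemma~\ref{T}, and then \eqref{eq:square} for $R_W\succeq-\tau$ in the fixed dimension $d$. Up to errors $O(\sqrt\eta)+o(1)$, this gives
\[A(R)\preceq A(R_W)+\rho\preceq\tfrac18+\Ric(P_W)+\rho\preceq\tfrac18+\mu.\]
Choosing $\eta$ small finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Suppose $\Sigma(r,R)\geq0$ with $r<N=\binom n2$, and let $\nu=\nu_{\lfloor r\rfloor+1}$. Then $\nu\geq0$, $\tau\leq r\nu$, and $(N-r)\nu\leq\frac{\scal}2$. Hence
\[\tau\leq\frac r{2(N-r)}\scal.\]
Part (ii) now follows from Proposition~\ref{eight}, with $\varepsilon<\frac18-\frac1c$, and Lemma~\ref{bochner}.

In part (i) we get $\tau\leq\frac{\scal}{300p}$. Set $y=10^5p\log(2p)$, and apply Proposition~\ref{ricci} with $\mu=\scal/y$. Then $2eL\leq2y$ and $\log(2y)\leq18\log(2p)$, so
\[p\,\Lambda(R)\leq\big(\tfrac{640\cdot18}{10^5}+\tfrac{37}{300}\big)\scal<\tfrac14\scal.\]
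Lemma~\ref{bochner} applies again.
\end{proof}

\begin{remark}
The order $n^2/p$ cannot be improved by way of \eqref{star}. Indeed, for $r\geq1$ the operator $R=\Id-r\,\Pi_{12}$ has $\Sigma(r,R)=0$ and $\Ric\preceq n-1$. Compressing \eqref{eq:A} to $k,l\in\{1,2\}$ shows that $\Lambda(R)\geq r-1$. So \eqref{star} forces $r<1+\frac{n^2}{4p}$.
\end{remark}

\section{Cobordism classes}\label{sec:cob}

\subsection{A filtration by twisted genera}
Let $\mathcal S_q$ be the space of homogeneous symmetric functions of degree $q$ over $\Q$, with the inner product for which the Schur functions $s_\lambda$ are orthonormal, see \cite[Ch.~I]{Mac}. Define
\[\Psi(M)=\textstyle\sum_{q\geq0}\Psi_q(M),\qquad\Psi_q(M)=\sum_{|\lambda|=q}\hat A(M,\mathbb S_\lambda TM_\C)\,s_\lambda.\]
Thus $\langle\Psi_q(M),f\rangle=\hat A(M,f(TM_\C))$, where $f\in\mathcal S_q$ acts as an operation in $K$-theory. The Littlewood--Richardson coefficients describe both $\mathbb S_\lambda$ of a direct sum and products of Schur functions. Hence $\Psi$ is a ring homomorphism on $\Omega_*$. Let $F^q\Omega_*$ consist of the classes on which $\Psi_0,\dots,\Psi_{q-1}$ vanish.

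Fix $q\geq2$, an odd integer $d\geq1$, and vectors $w_1,\dots,w_d\in\mathbb Z^{2q}$, each with coordinate sum zero. Let $u_1,\dots,u_d$ be the standard generators of $H^2((S^2)^d;\mathbb Z)$, and let $V=L_1\oplus\dots\oplus L_{2q}$ be the sum of line bundles with $c_1(L_j)=\sum_aw_{aj}u_a$. Since $V$ has even rank and trivial determinant, $\mathbb P(V)$ is spin. Its dimension is $4q+2d-2$. By a \emph{$q$-bundle} we mean the product of such a $\mathbb P(V)$ with any number of $K3$ surfaces.

\begin{lemma}\label{index}
We have $[\mathbb P(V)]\in F^q\Omega_*$. If $f\in\mathcal S_q$ is written in $2q$ variables as $\sum_\beta f_\beta z^\beta$, and $Q(x)=\prod_a\langle w_a,x\rangle$, then, with $\mathbf1=(1,\dots,1)$,
\begin{equation}\label{eq:index}
\langle\Psi_q(\mathbb P(V)),f\rangle=\textstyle\sum_\beta f_\beta\big(Q(\beta)-Q(\mathbf1-\beta)\big).
\end{equation}
\end{lemma}
\begin{proof}
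Let $\mathcal H$ be the hyperplane bundle. The base is stably parallelizable, so in $K$-theory $T\mathbb P(V)_\C=V\mathcal H+V^*\mathcal H^{-1}+(2d-2)$. Applying $\mathbb S_\lambda$ gives a Laurent polynomial in $\mathcal H$ with extreme terms $(\mathbb S_\lambda V)\mathcal H^{|\lambda|}$ and $(\mathbb S_\lambda V^*)\mathcal H^{-|\lambda|}$. The $\hat A$ class is the vertical Todd class times $\operatorname{ch}\mathcal H^{-q}$. By Riemann--Roch along the fibers $\C P^{2q-1}$, the fiber integral of $\hat A\cdot\operatorname{ch}\mathcal H^j$ is $0$ for $|j|<q$, and $\pm1$ for $j=\pm q$.

This proves the first claim, and identifies the left side of \eqref{eq:index} with the integral of $\operatorname{ch}f(V)-\operatorname{ch}f(V^*)$ over $(S^2)^d$. To conclude, the integral of $\operatorname{ch}(L_1^{\beta_1}\cdots L_{2q}^{\beta_{2q}})$ is $Q(\beta)$, and $Q(-\beta)=Q(\mathbf1-\beta)$.
\end{proof}

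Set $M_0=K3$ and $M_1=\HP^2$. For $q\geq2$, let $M_q=\mathbb P(V)$ with $d=3$ and $w_1=w_2=w_3=(2,-1,-1,0,\dots,0)$. Then $[M_q]\in F^q\Omega_{4q+4}$ for all $q$. Put $\xi_q=\Psi_q(M_q)$, and recall that $\hat A(K3)\neq0$ and $\hat A(\HP^2,T\HP^2_\C)\neq0$. For $q\geq2$, \eqref{eq:index} gives $\langle\xi_q,\sum_jz_j^q\rangle=12q^3$. The monomials in the power sums are orthogonal. So, for $q\geq1$, $\xi_q$ is a nonzero multiple of the $q$th power sum plus a polynomial in the lower ones. It follows that the products $\xi_\kappa=\prod_a\xi_{\kappa_a}$, for partitions $\kappa$ of $q$, form a basis of $\mathcal S_q$.

Let $\ell(\kappa)$ be the number of parts of $\kappa$. For $|\kappa|+\ell(\kappa)\leq k$, consider
\[M_\kappa=M_0^{\,k-|\kappa|-\ell(\kappa)}\times\textstyle\prod_aM_{\kappa_a}.\]
The lowest term of $\Psi(M_\kappa)$ is a nonzero multiple of $\xi_\kappa$, so these classes are linearly independent. They correspond to the partitions of $k$, hence form a basis of $\Omega_{4k}$. Comparing lowest terms once more,
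\begin{equation}\label{eq:basis}
\{[M_\kappa]:|\kappa|\geq q,\ |\kappa|+\ell(\kappa)\leq k\}\ \text{ is a basis of }F^q\Omega_{4k}.
\end{equation}

\begin{remark}\label{indep}
By \eqref{eq:basis}, the genera $\hat A(M,\mathbb S_\lambda TM_\C)$, $|\lambda|\leq p$, are linearly independent on $\Omega_{4k}$ if and only if $|\kappa|+\ell(\kappa)\leq k$ for all $|\kappa|\leq p$, that is, $k\geq2p$.
\end{remark}

\subsection{Bundles with a prescribed fiber}

\begin{proposition}\label{span}
Let $k=2q-e$, where $e\in\{1,2\}$ and $q>e$. Then $\Psi_q(F^q\Omega_{4k})$ is spanned by the images of the $q$-bundles of dimension $4k$.
\end{proposition}
\begin{proof}
Exactly $e$ partitions of $q$ have more than $q-e$ parts. So, by \eqref{eq:basis}, $\Psi_q(F^q\Omega_{4k})$ has codimension $e$ in $\mathcal S_q$. It suffices to show that the $f\in\mathcal S_q$ orthogonal to the images of these $q$-bundles form a space of dimension at most $e$.

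For such $f$, the right side of \eqref{eq:index} vanishes whenever $Q=\prod_{a\leq d}\langle w_a,\cdot\rangle$ with $d\leq2q-2e+1$ odd. It vanishes trivially if $d$ is even. The points $\beta$ and $\mathbf1-\beta$ lie on the hyperplane $\sum_jx_j=q$, on which the differences $x_j-x_{j+1}$ are affine coordinates. Therefore
\begin{equation}\label{eq:moments}
\textstyle\sum_\beta f_\beta\,Q(\beta)=\sum_\beta f_\beta\,Q(\mathbf1-\beta)
\end{equation}
for every polynomial $Q$ of degree at most $2q-2e+2$.

Given a partition $\alpha$ of $q$ with $\alpha_1\geq2$, take
\[Q(x)=\prod_j\binom{x_j}{\alpha_j}\prod_{i=1}^{q-e}(x_1+i),\]
which has degree $2q-e\leq2q-2e+2$. For $\beta\in\mathbb Z_{\geq0}^{2q}$ with $|\beta|=q$, we have $Q(\beta)\neq0$ if and only if $\beta=\alpha$. On the other hand, $Q(\mathbf1-\beta)=0$ if $\beta_1\leq1$, because of the first binomial coefficient, and if $2\leq\beta_1\leq q-e+1$, because of the second product.

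Thus \eqref{eq:moments} gives $f_\alpha=0$ if $e=1$, and determines $f_\alpha$ from $f_{(q)}$ if $e=2$. Being symmetric, $f$ is determined by $f_{(1^q)}$ in the first case, and by $f_{(1^q)}$ and $f_{(q)}$ in the second.
\end{proof}

\section{Examples and surgery stability}\label{sec:ex}

On the unit sphere $S^m$, we have $(A\psi)_k=\gamma_k\sum_l\gamma_l\psi_l-\psi_k$, so $\Lambda=m-1$. By \eqref{eq:product}, $S^{d-1}\times\R^{n-d+1}$ satisfies \eqref{star} if $d-1>4p$. As \eqref{star} defines an open convex $\mathsf O(n)$-invariant cone, Theorem~\ref{hoelzel} gives the surgery statement in Theorem~\ref{C}.

For a closed manifold $M$, let $c(M)$ be the supremum of $\frac14\min\scal$ over all metrics with $\Lambda(R)\leq1$. Scaling shows that $c(M)\geq0$, and \eqref{eq:product} shows that
\begin{equation}\label{eq:add}
c(M\times M')\geq c(M)+c(M').
\end{equation}
If $c(M)>p$, then $M$ has a metric satisfying \eqref{star}.

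\begin{lemma}\label{capacity}
We have $c(\HP^2)\geq1$, and $c(M)\geq q-\frac12$ for every $q$-bundle $M$.
\end{lemma}
\begin{proof}
The symmetric metric on $\HP^2$ has $R\succeq0$ and $\Ric=\frac{\scal}8$. So $\Lambda(R)\leq\frac{\scal}4$ by \eqref{eq:square}.

On $\C P^m$ with $1\leq\sec\leq4$, we have $\scal=4m(m+1)$. The operator $R$ equals $2m+2$ on the center of $\mathfrak u(m)$, equals $2$ on $\mathfrak{su}(m)$, and vanishes on $\mathfrak u(m)^\perp$, see \cite{BK}. Let $E_{ab}$ be the standard basis of $\mathfrak{gl}(m,\C)$, and $Z=\sum_aE_{aa}$. Then \eqref{eq:square} becomes
\[-A(R)=4\textstyle\sum_{a,b}E_{ab}\otimes E_{ba}+4\,Z\otimes Z.\]
As representations of $\mathfrak{gl}(m,\C)$, $S=\bigoplus_j\wedge^j\C^m\otimes\det^{-1/2}$ and $\C^{2m}=\C^m\oplus(\C^m)^*$. On the $j$th summand of $S\otimes\C^m$, the operator $\sum E_{ab}\otimes E_{ba}$ is a sum of $j$ transpositions minus $\frac12$, and $Z\otimes Z=j-\frac m2$. Hence $A(R)\preceq2(m+1)$ on $S\otimes\C^m$. The same holds on the dual representation $S\otimes(\C^m)^*$. Thus $\scal\geq2m\,\Lambda(R)$.

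Now equip $\mathbb P(V)$ with a connection metric and scale up the base. By O'Neill's formulae, its curvature operator converges uniformly to that of $\C P^{2q-1}\times\R^{2d}$. So $c(\mathbb P(V))\geq\frac{2q-1}2$, and \eqref{eq:add} takes care of the $K3$ factors.
\end{proof}

\begin{proposition}\label{realize}
Let $\kappa$ be a partition of $q\geq1$ with $q+\ell(\kappa)\leq k$. There is $y_\kappa\in F^q\Omega_{4k}$ with $\Psi_q(y_\kappa)=\xi_\kappa$ that is a rational linear combination of connected spin manifolds with $c\geq\min\{q-\frac12,\frac{k+1}2\}$.
\end{proposition}
\begin{proof}
We argue by induction on $\ell(\kappa)$, using \eqref{eq:add} and Lemma~\ref{capacity}. If $\ell(\kappa)=1$ or $\kappa=(1^q)$, take a multiple of $[M_\kappa]$. So assume $\ell(\kappa)\geq2$ and $\kappa_1\geq2$.

If $k=2q-2$ or $k=2q-1$, Proposition~\ref{span} provides a combination of $q$-bundles. If $k>2q-1$, multiply the combination obtained for $k=2q-1$ by $K3$ surfaces and rescale. This is possible since $\ell(\kappa)\leq q-1$.

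Finally, let $k\leq2q-3$. Let $\kappa'$ be $\kappa$ without its first part, apply the inductive hypothesis to $\kappa'$ and $k'=k-\kappa_1-1$, and set $y_\kappa=[M_{\kappa_1}]\,y_{\kappa'}$. The manifolds involved have
\[c\geq\kappa_1-\tfrac12+\min\big\{q-\kappa_1-\tfrac12,\tfrac{k-\kappa_1}2\big\}=\min\big\{q-1,\tfrac{k+\kappa_1-1}2\big\}\geq\tfrac{k+1}2.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Surgery stability was shown above. In (i), necessity follows from Lemma~\ref{bochner} and cobordism invariance. Conversely, let $[M]\in F^{p+1}\Omega_{4k}$ with $k\geq2p$. The classes $y_\kappa$ with $|\kappa|>p$ have linearly independent lowest terms. By \eqref{eq:basis}, they form a basis of $F^{p+1}\Omega_{4k}$. By Proposition~\ref{realize}, each is a combination of manifolds with $c\geq p+\frac12$.

After clearing denominators and torsion, a nonzero multiple of $[M]$ is therefore a sum of classes of connected spin manifolds satisfying \eqref{star}, with suitable orientations. Their connected sum also satisfies \eqref{star}, since $n\geq4p+2$. The empty sum is represented by the round sphere.

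For (ii), take $M=(\HP^2)^p\times(K3)^{k-2p}$. Give each $\HP^2$ its symmetric metric with $\scal=4$, and each $K3$ a Ricci-flat metric scaled so that $\Lambda(R)\leq1$. Then $\scal=4p\geq4p\,\Lambda(R)$ on $M$. Moreover, $\Psi_p(M)$ is a nonzero multiple of $s_{(1)}^p$, so
\[\hat A(M,TM_\C^{\otimes p})=\langle\Psi_p(M),s_{(1)}^p\rangle\neq0.\qedhere\]
\end{proof}

\end{document}
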